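\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\facets}{Facets}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{An elementary proof that ideals with linear resolutions give chorded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Connon and Faridi: if a Stanley-Reisner ideal has a $(d+1)$-linear resolution, then the pure $d$-skeleton of its complex is orientably-$d$-cycle-complete, and it is $d$-chorded when the field has characteristic $2$. We argue directly from the resolution, using the fact that a basis element of small degree misses a vertex, from which one can build a cone. Hochster's formula, Tor and the Universal Coefficient Theorem are not needed.
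\end{abstract}

\section{Introduction} \label{sec:intro}

A square-free monomial ideal is determined by its Stanley-Reisner complex, and one would like to read the shape of its free resolution from that complex. The model for such results is Fr\"oberg's theorem \cite{Fr90}, by which an edge ideal has a linear resolution exactly when the complementary graph is chordal. For ideals generated in higher degree, Emtander \cite{Em10} and Woodroofe \cite{Wood11} found versions of chordality that are sufficient for a linear resolution. See \cite{BP26} for a recent account of these notions.

Connon and Faridi treated the opposite direction. Their main result is the following necessary condition, whose terms are recalled in Sections \ref{sec:prelim} and \ref{sec:cycles}.

\begin{thm}[Connon and Faridi {\cite[Theorem 6.1]{CF13}}] \label{thm:main}
Fix a field $k$ and an integer $d\geq 1$, and suppose that the Stanley-Reisner ideal of a simplicial complex $\Gamma$ has a $(d+1)$-linear resolution over $k$. Then $\Gamma=\Delta_d(\Gamma^{[d]})$, and
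\begin{enumerate}
\item $\Gamma^{[d]}$ is orientably-$d$-cycle-complete;
\item $\Gamma^{[d]}$ is $d$-chorded whenever the characteristic of $k$ is $2$.
\end{enumerate}
\end{thm}

The proof in \cite{CF13} starts from Fr\"oberg's homological criterion for linearity \cite{Fr85}. This criterion is a consequence of Hochster's formula \cite{Hoc77}, which is obtained by computing Tor with the Koszul complex. The proof then uses three results of Connon \cite{Con13} on $d$-dimensional cycles, the Universal Coefficient Theorem, and a separate homological argument for each of the two parts. The sequel \cite{CF15} uses the same criterion. Adiprasito, Nevo and Samper \cite[Facts 3.1 and Theorem 5.1]{ANS16} recast chordality as the decomposition of cycles into boundaries of simplices, and they too quote the link between resolutions and homology.

Our proof quotes none of these results. The algebra is confined to Lemma \ref{lem:cone}, a short induction along the resolution. By linear algebra, the lemma writes each cycle as a combination of boundaries of simplices on its own vertices (Proposition \ref{prop:fill}). Both parts of the theorem are read off from this one expression. Apart from the definitions, we use only the fact that the minimal resolution of a monomial ideal can be taken to be multigraded.

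What we offer is a shorter route, and its ingredients have precedents. Up to signs and indexing, the cochains of Section \ref{sec:cochains} form one multidegree of a Koszul complex, as in Hochster's work (see \cite[Section 3]{Kat17} for an explicit account). Lemma \ref{lem:cone} is thus a known vanishing statement, and we prove it by combining the usual contraction of a simplex with dimension shifting. The conclusion of Proposition \ref{prop:fill} is the resolution $d$-chordality of \cite{ANS16}. The idea of taking chords from boundaries of simplices comes from \cite[Lemma 5.9]{CF13}.

Sections \ref{sec:prelim} and \ref{sec:cycles} collect the definitions. Section \ref{sec:cochains} contains the lemma and the proposition, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. In Section \ref{sec:cwl} we recover the corresponding result for componentwise linear ideals.

\section{Preliminaries} \label{sec:prelim}

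\subsection{Simplicial complexes and chains}

Throughout, $d\geq 1$ and $\Gamma$ is a simplicial complex with vertex set $V=V(\Gamma)=\{1,\ldots,n\}$. A {\bf $d$-face} is a face with $d+1$ vertices. For $W\subseteq V$, the faces contained in $W$ form the {\bf induced subcomplex} $\Gamma_W$. The {\bf pure $d$-skeleton} $\Gamma^{[d]}$ is the complex on $V$ generated by the $d$-faces of $\Gamma$. Its {\bf $d$-closure} is
\[
\Delta_d(\Gamma^{[d]})=\{S\subseteq V : \text{every $(d+1)$-subset of $S$ is a face of $\Gamma$}\}.
\]

A {\bf $d$-chain} is a formal linear combination of oriented $d$-faces $[v_0,\ldots,v_d]$, where exchanging two vertices changes the sign. The {\bf boundary map} is the linear map given by
\[
\partial[v_0,\ldots,v_d]=\sum_{i=0}^d(-1)^i[v_0,\ldots,\widehat{v_i},\ldots,v_d].
\]
It satisfies $\partial\partial=0$.

\subsection{Stanley-Reisner ideals and linear resolutions} \label{sec:res}

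Let $R=k[x_1,\ldots,x_n]$, and put $x^S=\prod_{v\in S}x_v$ for $S\subseteq V$. The monomials $x^S$ with $S\notin\Gamma$ generate the {\bf Stanley-Reisner ideal} $\N(\Gamma)$, and we write $k[\Gamma]=R/\N(\Gamma)$.

All modules will be finitely generated and {\bf multigraded}, that is, graded by $\mathbb N^n$. Their maps preserve multidegrees, and their bases are homogeneous. The word {\bf degree} means total degree. We write $M_S$ for the component of a module $M$ in the multidegree of $x^S$. For instance, $k[\Gamma]_S$ has basis $x^S$ if $S\in\Gamma$, and is zero if $S\notin\Gamma$.

We say that $M$ has {\bf regularity at most $d$} if it has a free resolution
\begin{equation} \label{eq:res}
\cdots\rightarrow P_2\rightarrow P_1\rightarrow P_0\rightarrow M\rightarrow 0
\end{equation}
in which every basis element of $P_i$ has degree at most $d+i$.

The minimal graded free resolution of $k[\Gamma]$ can be taken to be multigraded, by choosing minimal generators that are homogeneous for the multigrading at each step. The ideal $\N(\Gamma)$ has a {\bf $(d+1)$-linear resolution} when, in this resolution, $P_0=R$ and every basis element of $P_i$ has degree exactly $d+i$ for $i\geq1$. In that case $k[\Gamma]$ has regularity at most $d$.

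\section{$d$-dimensional cycles and chord sets} \label{sec:cycles}

The definitions in this section are those of \cite{Con13,CF13}.

\begin{definition}[{\bf $d$-dimensional cycle, orientable}]
A {\bf $d$-dimensional cycle} is a pure $d$-dimensional complex $\Omega$ with two properties. Any two $d$-faces are joined by a sequence of $d$-faces in which consecutive terms share $d$ vertices, and each $(d-1)$-face lies in an even number of $d$-faces.

The cycle is {\bf orientable} if its $d$-faces can be oriented so that they induce the two orientations of each $(d-1)$-face equally often. In other words, the sum $z$ of the oriented $d$-faces satisfies $\partial z=0$ over $\Z$.
\end{definition}

A cycle $\Omega$ is {\bf $d$-complete} if it contains every $(d+1)$-subset of $V(\Omega)$. It is {\bf face-minimal} if no proper subset of its $d$-faces generates a $d$-dimensional cycle. An orientable cycle $\Omega$ in $\Gamma$ is {\bf orientably-vertex-minimal} if no orientable $d$-dimensional cycle in $\Gamma$ has as its vertex set a proper subset of $V(\Omega)$.

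\begin{example} \label{ex:hollow}
For a set $G$ of $d+2$ vertices, let $\Lambda(G)$ be the complex of proper subsets of $G$. Any two of its $d$-faces share $d$ vertices, and each $(d-1)$-face lies in exactly two $d$-faces. So $\Lambda(G)$ is a $d$-complete $d$-dimensional cycle. It is orientable because $\partial\partial G=0$.
\end{example}

\begin{definition}[{\bf chord set}] \label{def:chord}
Let $\Omega$ be a $d$-dimensional cycle in $\Gamma$, and let $C$ be a set of $d$-faces of $\Gamma_{V(\Omega)}$ that do not belong to $\Omega$. We call $C$ a {\bf chord set} of $\Omega$ if there are $d$-dimensional cycles $\Omega_1,\ldots,\Omega_m$, with $m\geq 2$, such that
\begin{enumerate}
\item[(a)] $\facets(\Omega_1)\cup\cdots\cup\facets(\Omega_m)=\facets(\Omega)\cup C$;
\item[(b)] the number of $\Omega_i$ containing a given member of $C$ is even;
\item[(c)] the number of $\Omega_i$ containing a given $d$-face of $\Omega$ is odd;
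\item[(d)] each $\Omega_i$ has fewer vertices than $\Omega$.
\end{enumerate}
\end{definition}

\begin{definition}[{\bf $d$-chorded, orientably-$d$-cycle-complete}]
The complex $\Gamma^{[d]}$ is {\bf $d$-chorded} if each of its face-minimal $d$-dimensional cycles is $d$-complete or has a chord set. It is {\bf orientably-$d$-cycle-complete} if each of its orientably-vertex-minimal $d$-dimensional cycles is $d$-complete.
\end{definition}

\section{Cochains with values in a module} \label{sec:cochains}

Fix a set $W\subseteq V$.

\begin{definition}[{\bf cochain}]
For $j\geq 0$, a {\bf $j$-cochain} in a module $M$ is a function $f$ that assigns to each sequence $(v_0,\ldots,v_j)$ of distinct vertices of $W$ an element of $M_{\{v_0,\ldots,v_j\}}$, and that changes sign when two vertices are exchanged. Its {\bf coboundary} is the $(j+1)$-cochain
\[
\delta f(v_0,\ldots,v_{j+1})=\sum_{i=0}^{j+1}(-1)^i\,x_{v_i}\,f(v_0,\ldots,\widehat{v_i},\ldots,v_{j+1}).
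\]
\end{definition}

We have $\delta\delta=0$, since the terms cancel in pairs, and $\delta$ commutes with maps of modules.

\begin{lem}[{\bf Coning from a missing vertex}] \label{lem:cone}
Let $M$ have regularity at most $d$. If $f$ is a $d$-cochain in $M$ with $\delta f=0$, then $f=\delta g$ for some $(d-1)$-cochain $g$ in $M$.
\end{lem}

\begin{proof}
We use descending induction on $d$, for all modules at once. If $d\geq|W|$ then $f=0$, so assume that $d<|W|$.

We first reduce to a free module. Take a resolution as in (\ref{eq:res}). The kernel $N$ of $P_0\rightarrow M$ is resolved by $P_1,P_2,\ldots$, so it has regularity at most $d+1$. Lift $f$ to a cochain $f'$ in $P_0$. Then $\delta f'$ takes values in $N$ and $\delta\delta f'=0$, so by induction $\delta f'=\delta h$ for a $d$-cochain $h$ in $N$. Now $f'-h$ is a lift of $f$ with zero coboundary, and it suffices to prove the lemma for this lift. Working one coordinate of $P_0$ at a time, we may therefore assume that $M=Rb$ is free on one element $b$ of degree at most $d$.

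Since $d<|W|$, some vertex $u\in W$ does not occur in the multidegree of $b$. Every value $f(u,\rho)$ is then divisible by $x_u$, and we define a $(d-1)$-cochain by
\[
g(\rho)=f(u,\rho)/x_u \quad\text{if } u\notin\rho, \qquad\qquad g(\rho)=0\quad\text{if } u\in\rho.
\]
We have $\delta g(u,\rho)=x_u\,g(\rho)=f(u,\rho)$, so $\delta g$ and $f$ agree on all sequences containing $u$. For a sequence $\sigma$ of $d+1$ vertices not containing $u$,
\[
0=\delta f(u,\sigma)=x_u\bigl(f(\sigma)-\delta g(\sigma)\bigr),
\]
and $x_u$ can be cancelled in $Rb$. Hence $f=\delta g$.
\end{proof}

\begin{prop}[{\bf Cycles are filled on their own vertices}] \label{prop:fill}
Suppose that $k[\Gamma]$ has regularity at most $d$, and let $k_0$ be the prime field of $k$. Every $d$-chain $z$ of $\Gamma_W$ over $k_0$ with $\partial z=0$ is a $k_0$-linear combination of boundaries of $(d+1)$-faces of $\Gamma_W$.
\end{prop}

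\begin{proof}
It is enough to show that $\varphi(z)=0$ for every $k_0$-linear functional $\varphi$ on $d$-chains that vanishes on these boundaries. Define a $d$-cochain in $k[\Gamma]$ by $f(\sigma)=\varphi(\sigma)x^\sigma$ when $\sigma$ is an oriented face, and $f(\sigma)=0$ otherwise. If $\tau$ is an oriented $(d+1)$-face of $\Gamma_W$, then $\delta f(\tau)=\varphi(\partial\tau)x^\tau=0$. If $\tau$ is not a face, then $\delta f(\tau)\in k[\Gamma]_\tau=0$.

By Lemma \ref{lem:cone}, $f=\delta g$. Write $g(\rho)=\psi(\rho)x^\rho$, with $\psi(\rho)\in k$, for each oriented $(d-1)$-face $\rho$ of $\Gamma_W$, and extend $\psi$ linearly. The equation $f=\delta g$ gives $\varphi(\sigma)=\psi(\partial\sigma)$ for every oriented $d$-face $\sigma$ of $\Gamma_W$. Thus $\varphi(z)=\psi(\partial z)=0$.
\end{proof}

The smallest non-chordal graph shows where the bound on degrees is needed.

\begin{example}
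Let $\Gamma$ be the square with edges $12,23,34,14$, and take $d=1$ and $W=V$. The resolution of $k[\Gamma]=R/(x_1x_3,x_2x_4)$ ends with a basis element in the multidegree of $x_1x_2x_3x_4$. When the induction reaches this element, no vertex is left to serve as $u$. Correspondingly, $\Gamma$ has no triangles with which to fill the square.
\end{example}

\section{Proof of the necessary condition} \label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\N(\Gamma)$ is generated in degree $d+1$, a set is a non-face exactly when it contains a non-face with $d+1$ elements. This says that $\Gamma=\Delta_d(\Gamma^{[d]})$. By Section \ref{sec:res}, $k[\Gamma]$ has regularity at most $d$, so Proposition \ref{prop:fill} applies.

\begin{enumerate}
\item Let $\Omega$ be an orientably-vertex-minimal $d$-dimensional cycle in $\Gamma^{[d]}$, and put $W=V(\Omega)$. The sum $z$ of its oriented $d$-faces has $\partial z=0$, and it is non-zero over $k_0$ because its coefficients are $\pm1$. By Proposition \ref{prop:fill}, $z$ is a combination of boundaries of $(d+1)$-faces of $\Gamma_W$, so there is at least one such face $G$. The cycle $\Lambda(G)$ is orientable and lies in $\Gamma^{[d]}$, so minimality forces $G=W$. Hence $z$ is a non-zero multiple of $\partial W$, and $\Omega=\Lambda(W)$ is $d$-complete.

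\item Here $k_0=\Z_2$. Let $\Omega$ be a $d$-dimensional cycle in $\Gamma^{[d]}$ that is not $d$-complete, and put $W=V(\Omega)$. The sum $z$ of its $d$-faces has $\partial z=0$ over $\Z_2$, so Proposition \ref{prop:fill} gives
\[
z=\partial G_1+\cdots+\partial G_m
\]
for distinct $(d+1)$-faces $G_1,\ldots,G_m$ of $\Gamma_W$. Put $\Omega_i=\Lambda(G_i)$, and let $C$ consist of those $d$-faces of the $\Omega_i$ that are not in $\Omega$. Comparing coefficients, we see that a $d$-face lies in an odd number of the $\Omega_i$ exactly when it lies in $\Omega$. This gives (a), (b) and (c) of Definition \ref{def:chord}. We have $m\geq2$, since $z\neq0$ and $\Omega\neq\Lambda(G_1)$. Consequently $|W|\geq|G_1\cup G_2|>d+2=|V(\Omega_i)|$, which is (d). So $C$ is a chord set of $\Omega$. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Part 2 did not require $\Omega$ to be face-minimal. When it is, $C$ is non-empty, since otherwise $\Omega_1$ would be a cycle on a proper subset of the $d$-faces of $\Omega$.
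\end{remark}

\begin{remark}
The version for facet ideals \cite[Theorem 1.1]{CF13} is a restatement. If the facet ideal of a complex $\Sigma$ is generated in degree $d+1$, write this ideal as $\N(\Gamma)$. The $d$-faces of $\Gamma$ are the $(d+1)$-sets that are not facets of $\Sigma$, so $\Gamma^{[d]}$ is the $d$-complement of $\Sigma$.
\end{remark}

\section{Componentwise linear ideals} \label{sec:cwl}

For a square-free monomial ideal $I$, let $I_{[t]}$ be the ideal generated by its square-free monomials of degree $t$. Following \cite{CF13}, we call $I$ {\bf componentwise linear} if every non-zero $I_{[t]}$ has a $t$-linear resolution. We call $\Gamma$ {\bf chorded} if $\Gamma^{[d]}$ is $d$-chorded for $1\leq d\leq\dim\Gamma$. The next statement is \cite[Theorem 8.4]{CF13}, with the hypothesis imposed on a single field.

\begin{corollary}
If $\N(\Gamma)$ is componentwise linear over a field of characteristic $2$, then $\Gamma$ is chorded.
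\end{corollary}

\begin{proof}
Fix $d\geq1$ and write $\N(\Gamma)_{[d+1]}=\N(\Gamma')$. This ideal is zero or has a $(d+1)$-linear resolution. In either case $k[\Gamma']$ has regularity at most $d$, which is all that the proof of part 2 of Theorem \ref{thm:main} uses. So $(\Gamma')^{[d]}$ is $d$-chorded. The ideals $\N(\Gamma)$ and $\N(\Gamma')$ contain the same square-free monomials of degree $d+1$, and therefore $(\Gamma')^{[d]}=\Gamma^{[d]}$.
\end{proof}

\end{document}
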